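\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{claim}{Claim}[section]
\newtheorem{conclusion}[claim]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[claim]{Remark}

\newcommand{\uph}{{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sP}{\mathcal P}
\newcommand{\sH}{\mathcal H}
\newcommand{\Dl}{\mathrm{D}\ell}

\title{Weak diamond at singular and at regular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak diamond, weakly inaccessible cardinal, covering numbers, forcing}

\begin{document}

\begin{abstract}
Let $\lambda=\lambda^{<\lambda}=2^\mu$ be weakly inaccessible. Shelah
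proved the weak diamond on all stationary subsets of $\lambda$ of
certain cofinalities. We ask whether it holds on all stationary subsets.
On singular points it does, with $\sigma$ colours whenever
$2^\sigma<\lambda$, under a local covering condition which is automatic
if $0^\#$ does not exist. On regular points it may fail. The existence
of a counterexample is equiconsistent with a Mahlo cardinal.
\end{abstract}

\maketitle

\noindent\underline{Annotated Content}
\medskip

\noindent\S1. \textbf{Weak diamond: a local covering condition}

[Let $\lambda=\lambda^{<\lambda}=2^\mu$ and $2^\sigma<\lambda$. A
stationary set of singular cardinals $\delta$ with
$\cov(\delta,\delta,\cf(\delta)^+,\cf(\delta))<\lambda$ has the weak
diamond with $\sigma$ colours. No bound on the number of branches of
trees is needed. In uncountable cofinality, $\pp(\delta)<\lambda$
suffices. We do not know if the condition can be dropped in ZFC.]
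\medskip

\noindent\S2. \textbf{On the regular points}

[From a Mahlo cardinal we force that
$\lambda=\lambda^{<\lambda}=2^{\aleph_0}$, the regular cardinals below
$\lambda$ form a stationary set, and the weak diamond fails on this set.
Together with \S1, this determines the weak diamond ideal of the model
and the consistency strength of a failure.]
\medskip

\noindent\S3. \textbf{On the number of colours}

[For $\mu$ least with $2^\mu=\lambda$, \S1 allows any number of colours
below $\mu$. Consistently, $\mu^+$ colours are too many.]

\section{Weak diamond: a local covering condition}

The weak diamond originates in \cite{DvSh:65}. For
$\lambda=\lambda^{<\lambda}=2^\mu$, Shelah \cite[1.2]{Sh:755} proved it
on every stationary subset of $\{\delta<\lambda:\cf(\delta)=\theta\}$,
using the hypothesis
\begin{enumerate}
\item[$(\mathrm{tr})_\theta$] every tree with fewer than $\lambda$ nodes
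and $\theta$ levels has fewer than $\lambda$ cofinal branches.
\end{enumerate}
More colours are obtained in \cite[1.10]{Sh:775}, under the same
hypothesis on trees. The recent \cite{Sh:1268} relaxes the restriction
on $\theta$ for continuous colourings of ladders. For
$\lambda=\chi^+=2^\chi$, the full diamond holds on every stationary set
of points of cofinality other than $\cf(\chi)$, by \cite{Sh:922}. So our
concern is with weakly inaccessible $\lambda$. For club principles
derived from covering numbers see \cite{Dz}, \cite{Ma}.

\begin{definition}\label{def:wd}
Let $\lambda$ be regular uncountable, $S\subseteq\lambda$ and
$2\le\sigma<\lambda$.
\begin{enumerate}
\item $\Phi(S,\sigma)$ says: for every $F:{}^{<\lambda}\lambda\to\sigma$
there is $c\in{}^S\sigma$ such that, for every
$\eta\in{}^\lambda\lambda$, the set
$\{\delta\in S:F(\eta\uph\delta)=c(\delta)\}$ is stationary. We call $S$
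\emph{small} if $\Phi(S,2)$ fails.
\item $\Dl(S)$ says: there are $\sP_\delta\subseteq{}^\delta\lambda$ with
$|\sP_\delta|<\lambda$, for $\delta\in S$, such that for every
$\eta\in{}^\lambda\lambda$ the set
$\{\delta\in S:\eta\uph\delta\in\sP_\delta\}$ is stationary.
\end{enumerate}
Both principles pass to supersets of $S$. In both, $\eta$ may equally
take its values in any fixed set of cardinality $\lambda$.
\end{definition}

\begin{claim}\label{main}
Assume
\begin{enumerate}
\item[(a)] $\lambda=\lambda^{<\lambda}>\aleph_0$,
\item[(b)] $S\subseteq\lambda$ is stationary, and all its members are
$\lambda$-covered (see \ref{def:cov}).
\end{enumerate}
\underline{Then}
\begin{enumerate}
\item[$(\alpha)$] $\Dl(S)$ holds,
\item[$(\beta)$] if $\lambda=2^\mu$ for some $\mu$, then $\Phi(S,\sigma)$
holds for every $\sigma\ge2$ with $2^\sigma<\lambda$.
\end{enumerate}
\end{claim}

\begin{definition}\label{def:cov}
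\begin{enumerate}
\item A limit ordinal $\delta<\lambda$ is \emph{$\lambda$-covered} if
every tree $T$ with at most $|\delta|$ nodes and $\cf(\delta)$ levels has
a family $\sA$ of fewer than $\lambda$ subsets such that:
\begin{enumerate}
\item[(i)] each $A\in\sA$ is a chain or has cardinality $<|\delta|$,
\item[(ii)] for each cofinal branch $b$ of $T$ there is $A\in\sA$ with
$A\cap b$ unbounded in $b$.
\end{enumerate}
\item $\cov(\chi,\rho,\theta^+,\theta)$ is the least size of a family
$\sP\subseteq[\chi]^{<\rho}$ such that any subset of $\chi$ of size
$\le\theta$ lies in a union of fewer than $\theta$ members of $\sP$.
\item For a singular cardinal $\delta$, $\pp(\delta)$ is the supremum of
the cardinals $\cf(\prod\mathfrak a/D)$. Here $\mathfrak a$ is a cofinal
set of regular cardinals in $\delta$ of size $\cf(\delta)$, and $D$ is
an ultrafilter on $\mathfrak a$ containing no bounded set.
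\end{enumerate}
\end{definition}

\begin{remark}
The principle $\Dl$ is Shelah's, see \cite{Sh:460}. The idea for
$(\alpha)$, namely to let each guess depend on the counterexamples to the
earlier guesses, is that of \cite[2.5(2)]{Sh:922}. We run it for a whole
family of sets at each $\delta$, and for $\lambda$ steps. The step from
$(\alpha)$ to $(\beta)$ is the diagonalization of \cite{Sh:755}.
Statement $\boxplus$ below is a variant of the property Sep of
\cite{Sh:775}, and is proved in the manner of \cite{EK}.
\end{remark}

\begin{proof}[Proof of \ref{main}]
Note that $\lambda$ is regular, by (a).

$(\alpha)$ A \emph{square of size $\alpha$} is a function
$t:\alpha\times\alpha\to\lambda$. Its $\varepsilon$-th row is
$t(\varepsilon,\cdot)\in{}^\alpha\lambda$. By (a) we can list the squares
of size $<\lambda$ as $\langle t_\beta:\beta<\lambda\rangle$. For
$\delta\in S$ fix an unbounded $C_\delta\subseteq\delta$ of order type
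$\cf(\delta)$, and let
\[
T_\delta=\{t_\beta\uph(\alpha\times\alpha):\beta<\delta,\
\alpha\in C_\delta,\ \alpha\times\alpha\subseteq\dom(t_\beta)\}.
\]
Under inclusion, $T_\delta$ is a tree with at most $|\delta|$ nodes and
at most $\cf(\delta)$ levels. If it has $\cf(\delta)$ levels, let
$\sA_\delta$ be as in \ref{def:cov}(1). Otherwise let
$\sA_\delta=\emptyset$.

Suppose $\Dl(S)$ fails. We choose $\eta_\varepsilon\in{}^\lambda\lambda$
and a club $E_\varepsilon\subseteq\lambda$ by induction on
$\varepsilon<\lambda$. At stage $\varepsilon$, for $\delta\in S$ above
$\varepsilon$ and $A\in\sA_\delta$, put
\begin{align*}
A^\varepsilon&=\{t\in A:t\text{ has size}>\varepsilon\text{, and }
t(\zeta,\cdot)\subseteq\eta_\zeta\text{ for all }\zeta<\varepsilon\},\\
g^\varepsilon_A&=\bigcup\{t(\varepsilon,\cdot):t\in A^\varepsilon\},
\qquad
\sP^\varepsilon_\delta=\{g^\varepsilon_A:A\in\sA_\delta\}\cap{}^\delta\lambda.
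\end{align*}
For $\delta\le\varepsilon$ put $\sP^\varepsilon_\delta=\emptyset$. As
$|\sP^\varepsilon_\delta|<\lambda$ and $\Dl(S)$ fails, we can choose
$\eta_\varepsilon$ and $E_\varepsilon$ so that
\begin{enumerate}
\item[$\boxtimes$] $\eta_\varepsilon\uph\delta\notin\sP^\varepsilon_\delta$
for all $\delta\in S\cap E_\varepsilon$.
\end{enumerate}

For $\alpha<\lambda$ let $x_\alpha$ be the square of size $\alpha$ whose
$\varepsilon$-th row is $\eta_\varepsilon\uph\alpha$. Choose
$\delta\in S$ such that $\delta\in E_\varepsilon$ for all
$\varepsilon<\delta$, and $x_\alpha\in\{t_\beta:\beta<\delta\}$ for all
$\alpha<\delta$. Then $b=\{x_\alpha:\alpha\in C_\delta\}$ is a cofinal
branch of $T_\delta$. Take $A\in\sA_\delta$ with $A\cap b$ unbounded in
$b$.

Let $\varepsilon<\delta$. Every member of $A\cap b$ of size
$>\varepsilon$ belongs to $A^\varepsilon$, so
$\eta_\varepsilon\uph\delta\subseteq g^\varepsilon_A$. By $\boxtimes$ the
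inclusion is proper. Hence some $s_\varepsilon\in A^\varepsilon$ has
$s_\varepsilon(\varepsilon,\cdot)\not\subseteq\eta_\varepsilon$. Thus
$\varepsilon$ is the least $\zeta$ with
$s_\varepsilon(\zeta,\cdot)\not\subseteq\eta_\zeta$.

It follows that the $s_\varepsilon$, for $\varepsilon<\delta$, are
distinct, so $|A|\ge|\delta|$. Also $s_0$ is incomparable with every
member of $A\cap b$ of larger size, so $A$ is not a chain. This
contradicts \ref{def:cov}(1)(i).
\smallskip

$(\beta)$ Take the least $\mu$ with $2^\mu=\lambda$. Then $\mu$ is
infinite and $\sigma<\mu<\lambda$. We first show:
\begin{enumerate}
\item[$\boxplus$] there is a set $I$ with $|I|<\lambda$ such that, for
every $\sH\subseteq{}^I\sigma$ of size $<\lambda$, some $g\in{}^I\sigma$
agrees with each member of $\sH$ at some point.
\end{enumerate}
Let $I$ consist of the pairs $(\alpha,\varphi)$ with $\alpha<\mu$ and
$\varphi:\sigma\to{}^\alpha2$. By the minimality of $\mu$ and the
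regularity of $\lambda$, we have $|I|<\lambda$. For $x\in{}^\mu2$ let
$g_x(\alpha,\varphi)$ be the least $\gamma$ with
$\varphi(\gamma)=x\uph\alpha$, or $0$ if there is none. For
$h\in{}^I\sigma$ let
\[
X_h=\{x\in{}^\mu2:g_x(i)\ne h(i)\text{ for all }i\in I\}.
\]
For each $\alpha<\mu$, the set $\{x\uph\alpha:x\in X_h\}$ has fewer than
$\sigma$ members.

[Why? Otherwise let $\varphi$ map $\sigma$ injectively into this set, and
pick $x\in X_h$ with $x\uph\alpha=\varphi(h(\alpha,\varphi))$. Then
$g_x(\alpha,\varphi)=h(\alpha,\varphi)$.]

If $\cf(\mu)>\sigma$, then any $\sigma$ distinct members of ${}^\mu2$
have distinct restrictions to some $\alpha<\mu$, so $|X_h|<\sigma$. If
$\cf(\mu)\le\sigma$, then $|X_h|\le\sigma^{\cf(\mu)}\le2^\sigma$. In
both cases $|X_h|<\lambda$. So some $x\in{}^\mu2$ lies outside
$\bigcup_{h\in\sH}X_h$, and $g=g_x$ proves $\boxplus$.

Since $\lambda^{|I|}=\lambda$, we may apply $(\alpha)$ to functions from
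$\lambda$ to ${}^I\lambda$. So for $\delta\in S$ we have a set
$\sP_\delta$ of fewer than $\lambda$ tuples
$\langle\nu_i:i\in I\rangle$, with $\nu_i\in{}^\delta\lambda$, such that
for any $\eta_i\in{}^\lambda\lambda$ $(i\in I)$ we have
$\langle\eta_i\uph\delta:i\in I\rangle\in\sP_\delta$ for stationarily
many $\delta\in S$.

Given $F:{}^{<\lambda}\lambda\to\sigma$, let $g_\delta$ be as in
$\boxplus$ for
\[
\sH_\delta=\{\langle F(\nu_i):i\in I\rangle:
\langle\nu_i:i\in I\rangle\in\sP_\delta\},
\]
and put $c_i(\delta)=g_\delta(i)$. Suppose that no $c_i$ is as required
for $F$. Choose $\eta_i$ and clubs $E_i$ with
$F(\eta_i\uph\delta)\ne c_i(\delta)$ for $\delta\in S\cap E_i$. Take
$\delta\in S\cap\bigcap_{i\in I}E_i$ with
$\langle\eta_i\uph\delta:i\in I\rangle\in\sP_\delta$. Then
$\langle F(\eta_i\uph\delta):i\in I\rangle$ is a member of $\sH_\delta$
which differs from $g_\delta$ everywhere, a contradiction.
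\end{proof}

We turn to the question of which points are covered.

\begin{claim}\label{suff}
Let $\delta<\lambda$ be a limit ordinal and $\theta=\cf(\delta)$.
\underline{Then} $\delta$ is $\lambda$-covered in each of these cases:
\begin{enumerate}
\item[(a)] $(\mathrm{tr})_\theta$ holds;
\item[(b)] $\delta$ is a singular cardinal and
$\cov(\delta,\delta,\theta^+,\theta)<\lambda$;
\item[(c)] $\delta$ is a singular cardinal, $\theta>\aleph_0$ and
$\pp(\delta)<\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
In case (a), let $\sA$ be the set of all cofinal branches. In case (b),
regard $T$ as a subset of $\delta$ and use a family witnessing the
covering number. A cofinal branch has regular order type $\theta$. So if
fewer than $\theta$ sets cover it, one of them meets it unboundedly.

Case (c) reduces to (b) by Shelah's cov versus pp theorem
\cite[II, 5.4]{Sh:g} (see also \cite{Ei}). It gives
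$\cov(\delta,\delta,\theta^+,\theta)\le\pp(\delta)$ for every singular
cardinal $\delta$ of uncountable cofinality $\theta$.
\end{proof}

\begin{conclusion}\label{sing}
Assume $\lambda=\lambda^{<\lambda}=2^\mu$ is weakly inaccessible,
$S\subseteq\lambda$ is a stationary set of singular limit ordinals, and
at least one of the following holds:
\begin{enumerate}
\item[(a)] $\cov(\delta,\delta,\cf(\delta)^+,\cf(\delta))<\lambda$ for
stationarily many cardinals $\delta\in S$;
\item[(b)] $\cf(\delta)>\aleph_0$ and $\pp(\delta)<\lambda$ for
stationarily many cardinals $\delta\in S$;
\item[(c)] $0^\#$ does not exist;
\item[(d)] for some $\rho<\lambda$, the universe is a $\rho$-c.c.\
extension of a model in which $\lambda$ is strongly inaccessible.
\end{enumerate}
\underline{Then} $\Phi(S,\sigma)$ holds for every $\sigma\ge2$ with
$2^\sigma<\lambda$.
\end{conclusion}

\begin{proof}
Cases (a) and (b) follow from \ref{main} and \ref{suff}. We show that (c)
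and (d) imply (a). The limit cardinals form a club of $\lambda$, so it
suffices to consider a singular cardinal $\delta<\lambda$, say of
cofinality $\theta$. Let $b\in[\delta]^{\le\theta}$.

Under (c), Jensen's covering theorem puts $b$ inside a constructible
subset of $\delta$ of size $\le\theta+\aleph_1<\delta$. There are at most
$\delta^+<\lambda$ such subsets. Under (d), if $\delta>\rho$, then $b$
lies inside a ground model subset of $\delta$ of size
$\le\theta+\rho<\delta$. Again there are fewer than $\lambda$ such
subsets.
\end{proof}

\begin{remark}\label{compare}
\begin{enumerate}
\item By \ref{suff}(a), Claim \ref{main} includes \cite[1.2]{Sh:755}. If
$\mu$ is least with $2^\mu=\lambda$, then the tree ${}^{<\mu}2$ shows
that $(\mathrm{tr})_{\cf(\mu)}$ fails. So that theorem always omits a
cofinality, for instance $\aleph_0$ when $\lambda=2^{\aleph_0}$. In the
model of \ref{force}, $(\mathrm{tr})_\theta$ fails for every $\theta$.
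\item The statement of \cite[1.2]{Sh:755} also offers the bound
$\cov(|\alpha|,\theta^+,\theta^+,\theta)<\lambda$, for all
$\alpha<\lambda$, as a special case of its tree hypothesis. This bound
implies $(\mathrm{tr})_\theta$ when $2^\theta<\lambda$, but not in
general (use \ref{force} over $L$), and the proof there uses only
$(\mathrm{tr})_\theta$.

Condition \ref{sing}(a) is strictly weaker than this bound. For example,
assume GCH with $\kappa$ strong and $\lambda>\kappa$ inaccessible. The
Gitik--Magidor forcing (see \cite{Gi10}) is $\kappa^{++}$-c.c.\ and makes
$\kappa$ a strong limit of countable cofinality with $2^\kappa=\lambda$.
Then for $\theta=\aleph_0$ both $(\mathrm{tr})_\theta$ and the bound
fail, while \ref{sing}(d) applies.
\item We have not removed the covering condition in ZFC. By
\ref{sing}(b), a small stationary set of singular points of uncountable
cofinality would give $\lambda$ singular cardinals $\delta<\lambda$ with
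$\pp(\delta)\ge\lambda$. Shelah's weak hypothesis \cite{Sh:420} allows
only countably many. That hypothesis can fail \cite{Gi20}, but we know of
no model in which \ref{sing}(a) fails.
\end{enumerate}
\end{remark}

\section{On the regular points}

We now show that \ref{sing} does not extend to sets of regular cardinals.
Trees of conditions are used for uniformization in \cite{Sh:64},
\cite{Sh:186}. Letting a subset of $\delta$ code a name for the colour is
an idea from the Radin forcing argument of \cite{BGH}, which builds on
work of Woodin.

\begin{claim}\label{force}
Assume
\begin{enumerate}
\item[(a)] GCH holds,
\item[(b)] $\lambda$ is Mahlo, and $S$ is the set of inaccessible
cardinals below $\lambda$.
\end{enumerate}
\underline{Then} in some cofinality preserving forcing extension:
\begin{enumerate}
\item[$(\alpha)$] $\lambda=\lambda^{<\lambda}=2^{\aleph_0}$,
\item[$(\beta)$] $S$ is stationary and small,
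\item[$(\gamma)$] $(\mathrm{tr})_\theta$ fails for every regular
$\theta<\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{Stage A: the preparation.}
Let $\bbE$ be the Easton product of the forcings
$\mathrm{Add}(\theta,\lambda)$ for regular $\theta<\lambda$. Let
$G\subseteq\bbE$ be generic over $V$, and let $V_1=V[G]$. We use the
standard facts about $\bbE$ (see \cite[Ch.~15]{Je}). It preserves
cofinalities, has size $\lambda$, and is $\lambda$-c.c.\ because
$\lambda$ is Mahlo. For regular $\theta<\lambda$ it factors as
$\bbE_{<\theta}\times\bbE_{\ge\theta}$, and the second factor is
$({<}\theta)$-closed.

So in $V_1$ the set $S$ is stationary, $(\alpha)$ holds, and
$2^\lambda=\lambda^+$. The tree $({}^{<\theta}2)^V$ has $\theta$ nodes,
and the generic subsets of $\theta$ give it $\lambda$ cofinal branches.
Hence $(\gamma)$ holds too.

For $\delta\in S$ let $W_\delta=V[G_{\ge\delta}]$, so that
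$V_1=W_\delta[G_{<\delta}]$. In $V_1$ there is
$f_\delta:{}^\delta2\to2$ with the following property.
\begin{enumerate}
\item[$(*)_1$] Let $u\in V$ be a set of ordinals. Let $\Sigma\in V_1$
assign a value in $\{0,1\}$ to each pair $(\xi,z)$ with $\xi\in u$ and
$z:u\cap\xi\to{}^\delta2$. Then there is $x:u\to{}^\delta2$, lying in
$W_\delta$, such that $f_\delta(x(\xi))=\Sigma(\xi,x\uph\xi)$ for all
$\xi\in u$.
\end{enumerate}
[Why? In $W_\delta$ we have $2^\delta=\lambda=\lambda^{<\lambda}$, and
$\bbE_{<\delta}$ is a $\lambda$-c.c.\ forcing of size $\lambda$. So in
$W_\delta$ there is a map $\pi$ from ${}^\delta2$ onto the set of
antichains of $\bbE_{<\delta}$. Put $f_\delta(y)=1$ if $y\in W_\delta$
and $\pi(y)$ meets $G_{<\delta}$, and $f_\delta(y)=0$ otherwise.

Given $\Sigma$, fix an $\bbE_{<\delta}$-name $\dot\Sigma\in W_\delta$ for
it. Working in $W_\delta$, choose $x(\xi)$ by induction on $\xi\in u$, so
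that $\pi(x(\xi))$ is a maximal antichain in the set of conditions
forcing $\dot\Sigma(\xi,x\uph\xi)=1$. Then $G_{<\delta}$ meets
$\pi(x(\xi))$ exactly when $\Sigma(\xi,x\uph\xi)=1$.]

From now on we work in $V_1$. Let $H={}^{<\lambda}2$, a set of size
$\lambda$. Let $\delta\in S$ and let $s$ be a partial function from
$\delta$ to $H$. As $\delta$ is regular and uncountable, there is at most
one $y\in{}^\delta2$ such that $s(\alpha)=y\uph\alpha$ for club many
$\alpha<\delta$. Put $F_\delta(s)=f_\delta(y)$ if there is such a $y$,
and $F_\delta(s)=0$ otherwise.
\medskip

\underline{Stage B: the iteration.}
A \emph{string} is a function from a nonempty closed bounded subset of
$\lambda$ into $H$. Its \emph{height} is the maximum of its domain. By
induction we define forcings $\bbP_\zeta$ for $\zeta\le\lambda^+$, and
choose $\bbP_\xi$-names $\dot c_\xi$ for functions from $S$ to $2$, for
$\xi<\lambda^+$.

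A condition in $\bbP_\zeta$ is a function $p$ with
$\dom(p)\in[\zeta]^{<\lambda}$ such that, for each $\xi\in\dom(p)$:
\begin{enumerate}
\item[(i)] $p\uph\xi\in\bbP_\xi$ and $p(\xi)$ is a string,
\item[(ii)] for each $\delta\in S\cap\dom(p(\xi))$, the condition
$p\uph\xi$ forces $\dot c_\xi(\delta)=F_\delta(p(\xi)\uph\delta)$.
\end{enumerate}
We say that $q$ \emph{extends} $p$ if $\dom(p)\subseteq\dom(q)$ and
$q(\xi)$ end-extends $p(\xi)$ for each $\xi\in\dom(p)$. Outside
$\dom(p)$ we read $p(\xi)$ as the empty function. A condition is
\emph{above $\tau$} if all its strings have height $>\tau$.

The next three facts follow by checking (i) and (ii) by induction on the
coordinate.
\begin{enumerate}
\item[$(*)_2$] If $p\in\bbP_\zeta$, $\xi\le\zeta$, and $q\in\bbP_\xi$
extends $p\uph\xi$, then $q\cup p\uph[\xi,\zeta)$ is in $\bbP_\zeta$ and
extends $p$. So $\bbP_\xi$ is a complete subforcing of $\bbP_\zeta$.
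\item[$(*)_3$] We may extend a condition by adding new top points outside
$S$, with arbitrary values, at fewer than $\lambda$ coordinates, old or
new.
\item[$(*)_4$] Let $\langle p_i:i<\gamma\rangle$, $\gamma<\lambda$, be a
sequence of successively stronger conditions, and let
$r(\xi)=\bigcup_i p_i(\xi)$ for $\xi\in\bigcup_i\dom(p_i)$. Suppose that
each $r(\xi)$ is a string or has $\sup\dom(r(\xi))\notin S$. Then adding
the missing top points, with arbitrary values, gives a condition
extending every $p_i$.
\end{enumerate}
When all the added values in $(*)_4$ are $\emptyset$, we call the result
the \emph{limit} of the sequence. Its restriction to $\xi$ depends only
on $\langle p_i\uph\xi:i<\gamma\rangle$. Moreover:
\begin{enumerate}
\item[$(*)_5$] If $\tau<\lambda$ is an infinite cardinal,
$\gamma<\tau^+$, and all the $p_i$ are above $\tau$, then the limit
exists and is above $\tau$.
\end{enumerate}
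[Why? A missing top point is greater than $\tau$ and has cofinality
$\le\tau$, so it is not in $S$.]

By $(*)_3$ and $(*)_5$, $\bbP_\zeta$ adds no sequences of length
$<\lambda$. It is also $\lambda^+$-c.c. Indeed, by the $\Delta$-system
lemma, among any $\lambda^+$ conditions there are two which agree on
their common domain, and their union is a condition. So cofinalities,
$(\alpha)$, $(\gamma)$, $H$ and the functions $F_\delta$ are preserved.

We have $|\bbP_\zeta|\le\lambda$ for $\zeta<\lambda^+$, and
$2^\lambda=\lambda^+$. So the usual bookkeeping ensures that every
function from $S$ to $2$ in the extension by $\bbP_{\lambda^+}$ is the
value $c_\xi$ of some $\dot c_\xi$.

In this extension, the union of the generic strings at coordinate $\xi$
is a function on a club $E_\xi$ of $\lambda$. Extend it to
$\eta_\xi:\lambda\to H$ by the value $\emptyset$. This does not change
the values of the $F_\delta$, as $y\uph\alpha\ne\emptyset$ for
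$\alpha>0$. So by (ii),
\[
F_\delta(\eta_\xi\uph\delta)=c_\xi(\delta)\qquad\text{for all }
\delta\in S\cap E_\xi .
\]
Given $c\in{}^S2$, choose $\xi$ with $c_\xi=1-c$. Then $\eta_\xi$ shows
that $c$ fails for the colouring $\bigcup_\delta F_\delta$. Hence $S$ is
small. It remains to show that $S$ is still stationary.
\medskip

\underline{Stage C: a tree of conditions.}
Let $p^*$ force that $\dot C$ is a club of $\lambda$. By the chain
condition we may assume that $p^*\in\bbP_\zeta$ and that $\dot C$ is a
$\bbP_\zeta$-name, where $\lambda\le\zeta<\lambda^+$. We shall find
$\delta\in S$ and an extension of $p^*$ in $\bbP_\zeta$ which forces
$\delta\in\dot C$.

Fix a bijection $e:\lambda\to\zeta$ in $V$, and let $u_\alpha=e[\alpha]$.
For $\alpha<\lambda$ let
\[
Y_\alpha=\{y\in V:y\text{ is a function from }u_\alpha\text{ to }{}^\alpha2\}.
\]
As $\lambda$ is inaccessible in $V$, we have $|Y_\alpha|<\lambda$. For
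$y:u_\alpha\to{}^\alpha2$ and $\beta\le\alpha$, write
$y^{[\beta]}=\langle y(\xi)\uph\beta:\xi\in u_\beta\rangle$. Call a
family $\langle p_y:y\in Y_\alpha\rangle$ of conditions in $\bbP_\zeta$
\emph{coherent} if, for all $\xi\le\zeta$,
\[
y\uph\xi=y'\uph\xi\ \Longrightarrow\ p_y\uph\xi=p_{y'}\uph\xi .
\]
\begin{enumerate}
\item[$(*)_6$] If $\langle p_y:y\in Y_\alpha\rangle$ is coherent and
$D\subseteq\bbP_\zeta$ is dense open, then there is a coherent
$\langle q_y:y\in Y_\alpha\rangle$ such that each $q_y$ extends $p_y$ and
belongs to $D$.
\end{enumerate}
[Why? Let $\tau=|Y_\alpha|+\aleph_0$. Add one large successor ordinal,
with value $\emptyset$, on top of all the strings. The family stays
coherent, and its members are now above $\tau$. Treat the members of
$Y_\alpha$ one at a time, in at most $\tau$ steps.

At the step for $y$, choose $q\in D$ above $\tau$ extending the current
$p_y$. For $y'\ne y$ let $\Delta(y')$ be the least $\xi\in u_\alpha$ with
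$y(\xi)\ne y'(\xi)$, and let $\Delta(y)=\zeta$. Replace each $p_{y'}$ by
\[
q\uph\Delta(y')\ \cup\ p_{y'}\uph[\Delta(y'),\zeta).
\]
By coherence and $(*)_2$, this is a condition extending $p_{y'}$, and it
is above $\tau$. If $y'\uph\xi=y''\uph\xi$, then $\Delta(y')$ and
$\Delta(y'')$ are equal or are both $\ge\xi$. So the new family is
coherent. At limit steps, and at the end, take limits by $(*)_5$. This
also preserves coherence.]

We now choose an increasing continuous sequence of ordinals
$\alpha_i<\lambda$. As long as $\alpha_i\notin S$, we also choose a
coherent family $\langle p^i_y:y\in Y_{\alpha_i}\rangle$ such that:
\begin{enumerate}
\item[(A)] $\dom(p^i_y)=u_{\alpha_i}$, and each $p^i_y(\xi)$ has height
$\alpha_i$ and takes the value $y(\xi)$ at $\alpha_i$,
\item[(B)] $p^i_y$ extends $p^*$, and extends $p^j_{y^{[\alpha_j]}}$ for
all $j<i$,
\item[(C)] if $i=j+1$, then $p^i_y$ forces that $\dot C$ meets the
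interval $(\alpha_j,\alpha_i)$.
\end{enumerate}

For $i=0$, take a successor ordinal $\alpha_0$ above the heights in
$p^*$, with $\dom(p^*)\subseteq u_{\alpha_0}$. Obtain $p^0_y$ from $p^*$
by adding the top points prescribed in (A).

For $i=j+1$, use $(*)_6$ to extend $\langle p^j_y:y\in Y_{\alpha_j}\rangle$
to a coherent $\langle q_y:y\in Y_{\alpha_j}\rangle$ in which each $q_y$
forces some particular $\beta_y>\alpha_j$ into $\dot C$. Take a successor
ordinal $\alpha_i$ above all the $\beta_y$ and all heights in the $q_y$,
with $\dom(q_y)\subseteq u_{\alpha_i}$ for all $y$. For
$y\in Y_{\alpha_i}$, obtain $p^i_y$ from $q_{y^{[\alpha_j]}}$ by adding
the top points prescribed in (A).

For limit $i$ with $\alpha_i\notin S$, apply $(*)_4$ to
$\langle p^j_{y^{[\alpha_j]}}:j<i\rangle$, with the top values prescribed
in (A). In all three cases $p^i_y\uph\xi$ depends only on $y\uph\xi$, so
the family is coherent.

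Since $S$ is stationary in $V_1$, the construction stops at some limit
ordinal $i^*<\lambda$ with $\delta:=\alpha_{i^*}\in S$.
\medskip

\underline{Stage D: choosing a branch.}
Let $X$ be the set of functions $x:u_\delta\to{}^\delta2$ which lie in
$W_\delta$. Since $\bbE_{\ge\delta}$ is $({<}\delta)$-closed,
$x^{[\alpha_i]}\in Y_{\alpha_i}$ for $x\in X$ and $i<i^*$. Write $p^i_x$
for $p^i_{x^{[\alpha_i]}}$, and put
\[
r_x(\xi)=\bigcup_{i<i^*}p^i_x(\xi)\qquad(\xi\in u_\delta).
\]
The domain of $r_x(\xi)$ is a club of $\delta$. By (A), we have
$r_x(\xi)(\alpha_i)=x(\xi)\uph\alpha_i$ for all large $i<i^*$. These
$\alpha_i$ form a club of $\delta$. Together with coherence, this gives
\begin{enumerate}
\item[$(*)_7$] $F_\delta(r_x(\xi))=f_\delta(x(\xi))$, and $r_x(\xi)$
depends only on $x\uph(\xi+1)$.
\end{enumerate}

For each $x\in X$ we try to define, by induction on $\xi\in u_\delta$,
successively stronger conditions $q^x_\xi\in\bbP_{\xi+1}$ above $\delta$,
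such that $q^x_\xi(\xi)$ end-extends $r_x(\xi)$.

At stage $\xi$, let $q$ be the limit of
$\langle q^x_{\xi'}:\xi'\in u_\delta\cap\xi\rangle$, which is the empty
condition at the first stage. It exists by $(*)_5$, since
$|u_\delta|=\delta$. It belongs to $\bbP_\xi$ and extends $p^i_x\uph\xi$
for every $i<i^*$. Using a well-ordering of $\bbP_\zeta$ fixed in
advance, let $q'$ be the first extension of $q$ in $\bbP_\xi$ which is
above $\delta$ and decides $\dot c_\xi(\delta)$. Call the decided value
$t^x_\xi$.

If $t^x_\xi\ne f_\delta(x(\xi))$, we stop. Otherwise let $q^x_\xi$ be
$q'$ together with the string
\[
r_x(\xi)\cup\{(\delta,\emptyset),(\delta+1,\emptyset)\}
\]
at coordinate $\xi$. This is a condition. Requirement (ii) holds at the
points of $S$ below $\delta$ because $q'$ extends every $p^i_x\uph\xi$,
and it holds at $\delta$ by $(*)_7$.

By induction on $\xi$, using $(*)_7$, the restriction $x\uph\xi$
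determines whether stage $\xi$ is reached and, if so, the value
$t^x_\xi$. So we may define $\Sigma(\xi,x\uph\xi)=t^x_\xi$ whenever
$x\in X$ reaches stage $\xi$, and give $\Sigma$ the value $0$ elsewhere.
By $(*)_1$ there is $x\in X$ with
$f_\delta(x(\xi))=\Sigma(\xi,x\uph\xi)$ for all $\xi\in u_\delta$. For
this $x$ the induction never stops.

By $(*)_5$, the sequence $\langle q^x_\xi:\xi\in u_\delta\rangle$ has a
limit, and this limit extends every $p^i_x$. By (B) and (C), it extends
$p^*$ and forces that $\dot C$ is unbounded in $\delta$. So it forces
$\delta\in\dot C\cap S$.
\end{proof}

\begin{conclusion}\label{equi}
\begin{enumerate}
\item If \ref{force} is applied over $L$, then in the extension a set
$A\subseteq\lambda$ is small if and only if its singular members form a
nonstationary set.
\item The following are equiconsistent over ZFC:
\begin{enumerate}
\item[(a)] there is a Mahlo cardinal;
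\item[(b)] some weakly inaccessible $\lambda=\lambda^{<\lambda}=2^\mu$
has a small stationary subset.
\end{enumerate}
\end{enumerate}
\end{conclusion}

\begin{proof}
(1) In the extension $0^\#$ does not exist. So if the singular members of
$A$ form a stationary set, $A$ is not small, by \ref{sing}(c). Otherwise
$A\setminus S$ is nonstationary, and the colouring witnessing that $S$ is
small works for $A$.

(2) From (a) we get the consistency of (b) by applying \ref{force} over
$L$. Conversely, let $A\subseteq\lambda$ be as in (b). If stationarily
many members of $A$ are regular, then $\lambda$ is Mahlo in $L$. If not,
then $0^\#$ exists by \ref{sing}(c). In that case every uncountable
cardinal is Mahlo in $L$.
\end{proof}

\section{On the number of colours}

Ben-Neria, Garti and Hayut \cite{BGH} proved that, relative to a
supercompact cardinal, the weak diamond can fail on a strongly
inaccessible cardinal. That is, clause (a) below is consistent. From this
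we deduce that the bound on $\sigma$ in \ref{main}$(\beta)$ is nearly
optimal.

\begin{claim}\label{colours}
Assume
\begin{enumerate}
\item[(a)] $\lambda$ is strongly inaccessible, and
$F:{}^{<\lambda}2\to2$ is such that for every $c\in{}^\lambda2$ some
$\eta\in{}^\lambda2$ satisfies $F(\eta\uph\delta)=c(\delta)$ for club
many $\delta$,
\item[(b)] $\aleph_0\le\mu=\mu^{<\mu}<\lambda$.
\end{enumerate}
\underline{Then} after forcing with $\mathrm{Add}(\mu,\lambda)$:
\begin{enumerate}
\item[$(\alpha)$] $\lambda=\lambda^{<\lambda}=2^\mu$ is weakly
inaccessible,
\item[$(\beta)$] $\Phi(S,\sigma)$ holds whenever $2\le\sigma<\mu$ and
$S\subseteq\lambda$ is a stationary set of singular ordinals,
\item[$(\gamma)$] $\Phi(\lambda,\mu^+)$ fails, and hence so does
$\diamondsuit_\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
The forcing has size $\lambda$, is $\mu^+$-c.c., and adds no bounded
subsets of $\mu$. This gives $(\alpha)$, and $(\beta)$ follows by
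\ref{sing}(d).

For $(\gamma)$, identify $Z=({}^{\mu^+}2)^V$ with a subset of $\lambda$.
For $\delta<\lambda$ and $\nu\in({}^\delta Z)^V$, let $F'(\nu)$ be the
least $\gamma<\mu^+$ such that
$F(\langle\nu(\alpha)(\gamma):\alpha<\delta\rangle)=1$. In all other
cases let $F'$ take the value $0$.

Let $c:\lambda\to\mu^+$ be in the extension. By the chain condition there
is $d:\lambda\to\mu^+$ in $V$ with $c(\delta)<d(\delta)$ for all
$\delta$. In $V$, for each $\gamma<\mu^+$, choose
$\eta_\gamma\in{}^\lambda2$ and a club $E_\gamma$ such that for
$\delta\in E_\gamma$,
\[
F(\eta_\gamma\uph\delta)=1\iff d(\delta)=\gamma .
\]
Put $\eta(\alpha)=\langle\eta_\gamma(\alpha):\gamma<\mu^+\rangle$. Then
$F'(\eta\uph\delta)=d(\delta)\ne c(\delta)$ for all $\delta$ in the club
$\bigcap_{\gamma<\mu^+}E_\gamma$.
\end{proof}

\begin{remark}
Let $\mu$ be least with $2^\mu=\lambda$. We leave open whether \ref{main}
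holds with exactly $\mu$ colours. For $\lambda=2^{\aleph_0}$, for
instance, any finite number of colours is allowed and $\aleph_1$ colours
may fail, while the case of $\aleph_0$ colours is undecided.
\end{remark}

\end{document}
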